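\documentclass[onecolumn,amsmath,amssymb,pra,aps,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nd}{N_{\rm def}}

\begin{document}

\title{Size-independent gap and asymptotic Mott states of a non-hermitian two-band Bose-Hubbard Hamiltonian at weak dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic dynamics of the occupation-constrained two-band Bose-Hubbard model with band-dependent losses is studied on lattices of arbitrary size. Its Mott-like asymptotic states were known from simulations of two and four sites. We prove that, at unit filling, small hopping $J$ and generic bandgap, there is a unique longest-lived state. It is a Mott state of the more stable band with a defect density $O(J^2)$. A size-independent gap of at least $c\,\Gamma/(1+\Gamma^2)$ separates its decay rate from all others, where $\Gamma$ is the difference of the two loss rates. This holds in any dimension, for any tilt, without an occupation cutoff, and for $\Gamma$ as small as any fixed power of $J$. In chains of even length, and for most values of $J$, the time-averaged population inversion settles within a time independent of the length.
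\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ultracold atoms in optical lattices realize the Bose-Hubbard (BH) model with tunable hopping and interactions \cite{jaksch,bloch}. Particle loss gives a further means of control. Strong loss acts as a continuous measurement and produces a quantum Zeno effect \cite{misra}, which has been observed with lossy molecules and atom pairs \cite{syassen,aguilera}. In a tilted lattice several Bloch bands take part in the dynamics \cite{parra13}, and each band can have its own decay rate.

Parra-Murillo \emph{et al.} \cite{parra16} found that such band-selective decay produces entangled states in a driven two-band model with up to six sites. Mu\~noz-Arias, Parra-Murillo, Madro\~nero and Wimberger \cite{munoz} then introduced a static model in which a particle can change band only on a multiply occupied site. In their simulations of two and four sites, the system locks into a lower-band Mott state when the upper band decays faster. It ends in an upper-band Mott state when the lower band decays faster, provided both interband couplings are present. With only one coupling, a Bell-like state appears on two sites.

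Small systems do not tell us whether this selection of Mott states survives on a large lattice. The regime considered in Ref.~\cite{munoz} is that of weak dissipation: the decay is slower than the hopping, which is small compared with the on-site energies. A defect can then visit many sites before it decays. In other interacting models there is evidence that weak non-hermiticity leaves a gapless mixed phase, in which no state is selected on accessible time scales \cite{gullans,wang}.

The rigorous stability results known to us do not cover this regime. Space-time cluster expansions \cite{kennedy,yarotsky} treat ground states of hermitian Hamiltonians, and block diagonalization allows complex couplings that are small compared with the unperturbed gap \cite{delvecchio}. Results for open lattices \cite{crawford,bertini,montana} concern small perturbations of a given relaxing, trace-preserving evolution. In the present problem the gap in the decay rates is at most of the order of the dissipation, so the perturbation is much larger than the gap that has to survive.

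In this paper we prove that the gap does survive, uniformly in the system size, for dissipation as weak as any fixed power of the hopping. Several known ideas enter the proof. We use a hypocoercive change of norm \cite{villani} and a local Schrieffer-Wolff transformation \cite{datta,bravyi} that decouples a single state, as in Refs.~\cite{yin,surace}. We then expand in large space-time blocks, following Yarotsky \cite{yarotsky}, whose work is the closest to ours in method. His estimates are for imaginary time. The main new step here is a real-time bound on the blocks, obtained from time-dependent weights of Combes-Thomas type \cite{combes}.

Section~\ref{sec:system} defines the model. Section~\ref{ssec:zeno} states the result on the gap and its relation to the Zeno effect, and Sec.~\ref{ssec:asymptotic} treats the initial states of Ref.~\cite{munoz}. The proofs are given in Sec.~\ref{sec:proofs}, and Sec.~\ref{sec:conclusions} concludes.

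\section{Physical system and Hamiltonian}
\label{sec:system}

We consider $N=L$ bosons on a set $\Lambda\subset\mathbb Z^d$ of $L$ sites. The operators $a_x$ and $b_x$ annihilate a particle in the lower and in the upper band, and $n_x=n_x^a+n_x^b$. The single-particle energies are $F\cdot x-\Delta/2-i\Gamma_a$ and $F\cdot x+\Delta/2-i\Gamma_b$. Here $F$ is the Stark force times the lattice constant, $\Delta$ is the bandgap, and $\Gamma_{a,b}$ are the decay rates. Since $N$ is conserved, the normalized state depends on the rates only through
\[
\Gamma=\Gamma_b-\Gamma_a .
\]
Up to an additive constant, the Hamiltonian of Ref.~\cite{munoz} is
\begin{equation}\label{eq:H}
H=H_0-\sum_{\langle xy\rangle}\sum_{\alpha=a,b}\frac{J_\alpha}{2}\big(\alpha_x^\dagger\alpha_y+{\rm H.c.}\big),
\qquad
H_0=\sum_x\big[h_x+F\cdot x\,(n_x-1)\big],
\end{equation}
with the on-site term
\begin{align}
h={}&(\Delta-i\Gamma)\,n^b+\sum_{\alpha=a,b}\frac{W_\alpha}{2}n^\alpha(n^\alpha-1)+W_{ab}\,n^an^b\notag\\
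&+\big[G_a\,b^\dagger a\,n^a(n^a-1)+G_b\,a^\dagger b\,n^b(n^b-1)+{\rm H.c.}\big].\label{eq:h}
\end{align}
All parameters are real, $\hbar=1$, and energies are measured in a fixed on-site unit. We write $J_\alpha=Jv_\alpha$ with fixed $v_a,v_b$.

We take $\Gamma>0$ throughout. The opposite case follows by exchanging $a\leftrightarrow b$ and $\Delta\to-\Delta$. Thus $a$ always labels the more stable band, and
\[
\ket\Omega=\ket{111\cdots;000\cdots}
\]
is its Mott state. For $X\subset\Lambda$, let $P_X$ project onto the Mott state $\ket{\Omega_X}$ of $X$, and put $Q_X=1-P_X$. A site is a \emph{defect} if it does not hold exactly one particle, in band $a$. The number of defects is $\Nd=\sum_xQ_x$.

The vector $\psi_t=e^{-iHt}\psi_0$ describes the system conditioned on no particle having been lost. As in Ref.~\cite{munoz}, we follow the population inversion and its time average,
\begin{equation}
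M_t=\frac{\bra{\psi_t}\sum_x(n_x^b-n_x^a)\ket{\psi_t}}{L\,\|\psi_t\|^2},
\qquad
\overline M_t=\frac1t\int_0^tM_{t'}\,dt' .
\end{equation}

One hop out of $\Omega$ creates a doublon and a hole. If their Stark energy is $f$, the pair is described in the basis $n^b=0,1,2$ by the matrix
\begin{equation}\label{eq:doublon}
h_2(f)=\begin{pmatrix}W_a+f&\sqrt8\,G_a&0\\ \sqrt8\,G_a&W_{ab}+z+f&\sqrt8\,G_b\\0&\sqrt8\,G_b&W_b+2z+f\end{pmatrix},
\qquad z=\Delta-i\Gamma .
\end{equation}

\section{Analytical results}
\label{sec:results}

\subsection{Spectral gap and quantum Zeno effect}
\label{ssec:zeno}

\begin{theorem}\label{thm:gap}
Fix $d$, $F$, $v_{a,b}$, the interactions $W$, and the couplings $G_b$ and $G_a\neq0$. Fix also an integer $k\ge1$ and a number $\Gamma_0>0$. For all but finitely many $\Delta$ there are $J_0,c,C>0$ such that the following holds on every finite $\Lambda\subset\mathbb Z^d$, whenever
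\begin{equation}\label{eq:regime}
0<J\le J_0,\qquad J^k\le\Gamma\le\Gamma_0 .
\end{equation}
\begin{enumerate}
\item[(a)] $H$ has an algebraically simple eigenvalue $E$ such that every other eigenvalue $E'$ satisfies
\begin{equation}\label{eq:gap}
\im E'\le\im E-c\,\frac{\Gamma}{1+\Gamma^2}.
\end{equation}
The constant $c$ does not depend on $k$ or $\Gamma_0$.
\item[(b)] The normalized right eigenvector $\Psi$ of $E$ satisfies $\bra\Psi\Nd\ket\Psi\le CJ^2L$.
\item[(c)] Its population inversion is
\begin{equation}\label{eq:Minf}
M_\infty=-1+\frac{J_a^2}{L}\sum_{(x,y)}w\big(F\cdot(x-y)\big)+O(J^3),
\qquad
w(f)=\frac{8G_a^2\big(|W_b+2z+f|^2+16G_b^2\big)}{|\det h_2(f)|^2}.
\end{equation}
The sum runs over ordered pairs of nearest neighbors, and the error is at most $CJ^3$.
\end{enumerate}
\end{theorem}

For $k\ge2$ the range (\ref{eq:regime}) includes $\Gamma\ll J$. Since $k$ is arbitrary, any threshold in $\Gamma$ below which the gap closes must vanish faster than every power of $J$.

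The dependence on $\Gamma$ in Eq.~(\ref{eq:gap}) cannot be improved, as the limit $J\to0$ shows for $L\ge2$. A particle alone on a site in band $b$ decays at the rate $\Gamma$. For large $\Gamma$, second-order perturbation theory in Eq.~(\ref{eq:doublon}) gives a doublon-hole pair with the rate $8G_a^2/\Gamma$. At weak dissipation the inverse gap is therefore at most of order $1/\Gamma$ for all sizes, in agreement with the decay times of Ref.~\cite{munoz}. At strong dissipation the relaxation slows down again. This is the Zeno regime, where the loss inhibits the interband transition of a doublon.

The resonant tilt $F=W_a$ of a chain is allowed, because $G_a$ moves the doublon levels away from the resonance. For this tilt and $G_b=0$, Eq.~(\ref{eq:Minf}) gives $w(-F)=1/(8G_a^2)$, which does not depend on $\Gamma$. Hence
\begin{equation}\label{eq:floor}
1+M_\infty\ge\Big(1-\frac1L\Big)\frac{J_a^2}{8G_a^2}-CJ^3 .
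\end{equation}
The bare Mott state is thus recovered only up to a residual population of order $J_a^2$ in band $b$.

\subsection{Asymptotic dynamics: lower- and upper-band Mott states}
\label{ssec:asymptotic}

An initial state relaxes to $\Psi$ only if it overlaps the corresponding left eigenvector, and the size of this overlap controls the transient. We consider a chain $\Lambda=\{1,\dots,L\}$ and the initial states
\[
{\rm(i)}\ \ket{111\cdots;000\cdots},\qquad
{\rm(ii)}\ \ket{2020\cdots;0000\cdots},\qquad
{\rm(iii)}\ \ket{000\cdots;111\cdots}.
\]
After exchanging the bands, case (iii) is the protocol of Ref.~\cite{munoz} that turns a lower-band into an upper-band Mott state.

\begin{theorem}\label{thm:dyn}
In the setting of Theorem~\ref{thm:gap}, let $\Lambda$ be a chain of even length and $v_a\ne0$. Fix $\Gamma\in(0,\Gamma_0]$ and put $J_*=\min\{J_0,\Gamma^{1/k}\}$. In case (iii), assume also $v_bG_bW_a\neq0$ and exclude at most two values of $\Gamma$, which do not depend on $L$. Then, for each of the three initial states:
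\begin{enumerate}
\item[(a)] For all but finitely many $J\in(0,J_*]$, the state $\psi_t/\|\psi_t\|$ converges exponentially to $\Psi$ up to a phase, at any rate below the gap in Eq.~(\ref{eq:gap}).
\item[(b)] There is a constant $C_\Gamma$, independent of $L$, such that
\begin{equation}\label{eq:uniform}
\int_0^{J_*}\sup_{t>0}\,t\,\big|\overline M_t-M_\infty\big|\;dJ\le C_\Gamma .
\end{equation}
\end{enumerate}
\end{theorem}

By Markov's inequality, $|\overline M_t-M_\infty|\le C_\Gamma/(\epsilon t)$ for all $t$, outside a set of $J$ of measure at most $\epsilon$. This set may depend on $L$. In this sense the transfer of the whole population between the bands takes a time that does not grow with the chain.

The proof rests on the exact identity
\begin{equation}\label{eq:average}
\overline M_t-M_\infty=-\frac{2}{\Gamma Lt}\,\ln\big(e^{-t\im E}\|\psi_t\|\big),
\end{equation}
which follows from $\frac{d}{dt}\ln\|\psi_t\|^2=-\Gamma L(1+M_t)$. Reference~\cite{munoz} reports a tail $1+\overline M_t\propto1/\Gamma$. By Eq.~(\ref{eq:floor}), this is not the infinite-time law at small $J$. The prefactor in Eq.~(\ref{eq:average}) suggests that the tail comes from the finite averaging time, but we have not tested this against the data.

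The interband coupling of the stable band cannot be omitted. In the original labeling, let $\Gamma_a>\Gamma_b$ and $G_b=0$. The last particle of the lower band can then never be promoted, so $M_t\le1-2/N$ for a lower-band initial state. This bound equals the plateau values $0$ and $1/2$ found in Ref.~\cite{munoz} for $N=2$ and $N=4$. The Bell-like state belongs to this case, which our theorems do not cover.

\section{Derivation of the results}
\label{sec:proofs}

We work on the full Fock space. All Hamiltonians and transformations below conserve the particle number, so they are direct sums of finite matrices. We write $\im O=(O-O^\dagger)/2i$ and measure distances in the maximum norm. Constants $C$ may change from line to line. They do not depend on $\Lambda$, $J$, or $\Gamma\le\Gamma_0$.

\subsection{Decay on a single site}

The loss acts neither on a hole nor on several particles in band $a$. We first change the norm and add an imaginary chemical potential, so that every defect is damped. Put $\nu_x=(1+n_x)Q_x$ and $\nu=\sum_x\nu_x$.

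\begin{lemma}\label{lem:site}
There is $c_0\in(0,1/2]$, depending only on $\Delta$, the $W$ and the $G$, with the following property. For every $\Gamma>0$ and $\lambda=c_0\Gamma/(1+\Gamma^2)$ there is a positive single-site operator $g$ that commutes with $n$, equals $1$ for $n\le1$, and satisfies
\begin{equation}\label{eq:site}
\|g^{\pm1}-1\|\le C\lambda,\qquad
\im\Big(g_x\big[h_x+i\lambda(n_x-1)\big]g_x^{-1}\Big)\le-\lambda\nu_x .
\end{equation}
\end{lemma}

\begin{proof}
For $n\le1$ the operator $h$ is diagonal, and the claim follows from $\Gamma\ge2\lambda$. For $n\ge2$ we must show $\im(ghg^{-1})\le-2\lambda n$. Replacing $b$ by $-b$ if necessary, we assume $G_a>0$. The constants in this proof are independent of $n$ and of $\Gamma>0$.

Write $h=h^0-i\Gamma K$ with $K=n^b$. In the eigenbasis $\ket j$, $0\le j\le n$, of $K$, the hermitian matrix $h^0$ is tridiagonal. Its diagonal entries satisfy $|\epsilon_{j+1}-\epsilon_j|\le Cn$. Its off-diagonal entries are $s_j\pi_j$, where
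\[
s_j=\sqrt{(j+1)(n-j)},\qquad \pi_j=G_a(n-j)(n-j-1)+G_b\,j(j+1).
\]
Let $\mathcal A=i(a^\dagger b-b^\dagger a)$, which has norm $n$, and let $\mathcal B=i[h^0,\mathcal A]$. The matrix $\mathcal B$ is real symmetric, and its nonzero entries on and below the diagonal are
\[
\mathcal B_{jj}=2(s_j^2\pi_j-s_{j-1}^2\pi_{j-1}),\qquad
\mathcal B_{j+1,j}=s_j(\epsilon_{j+1}-\epsilon_j),\qquad
\mathcal B_{j+2,j}=s_js_{j+1}(\pi_{j+1}-\pi_j).
\]
The first expression is a polynomial of degree three in $(n,j)$, with $\mathcal B_{00}=2G_an^2(n-1)$. Hence the $(j,j')$ entry of $\mathcal B-\mathcal B_{00}$ is at most $Cn^2\max\{j,j'\}$ in modulus. For any unit vector, the Cauchy-Schwarz inequality gives
\[
|\langle\mathcal B\rangle-\mathcal B_{00}|\le Cn^2\langle K\rangle^{1/2}\langle K+2\rangle^{1/2}\le G_an^2+C_1n^2\langle K\rangle .
\]
Since $2n-3\ge n/2$, we obtain $\mathcal B\ge G_an^3/2-C_1n^2K$.

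Now put $g^2=1-\theta\Gamma\mathcal A/n^2$ with $\theta=\theta_0/(1+\Gamma^2)$. Choose $\theta_0\le\min\{1,1/C_1,G_a/4,16/G_a\}$, so that in particular $\|g^2-1\|\le\theta\Gamma/2\le1/2$. Using $|\langle\{K,\mathcal A\}\rangle|\le2n\sqrt{n\langle K\rangle}$, we find
\begin{align*}
\langle ih^\dagger g^2-ig^2h\rangle
&=-\frac{\theta\Gamma}{n^2}\langle\mathcal B\rangle-2\Gamma\langle K\rangle+\frac{\theta\Gamma^2}{n^2}\langle\{K,\mathcal A\}\rangle\\
&\le-\frac{\theta\Gamma G_an}{2}-\Gamma\langle K\rangle+2\theta\Gamma^2\sqrt{\langle K\rangle/n}
\le-\frac{\theta\Gamma G_an}{2}+\frac{\theta^2\Gamma^3}{n}
\le-\frac{\theta\Gamma G_an}{4}.
\end{align*}
The operator on the left is $2g\,\im(ghg^{-1})\,g$, and $g^2\le2$. The lemma follows with $c_0=\theta_0G_a/32$.
\end{proof}

From now on $\Gamma\le\Gamma_0$, so that $\lambda\le\Gamma\le C\lambda$.

\subsection{Dressing of the Mott state}

Next we remove, to high order, the processes that create defects out of $\Omega$. For a given range $r$, let $\Lambda_x$ be the set of sites within distance $r$ of $x$, and abbreviate $P=P_{\Lambda_x}$, $Q=Q_{\Lambda_x}$. For an operator $\Phi_x$ on $\Lambda_x$ we use the norm $\|\Phi_x\|_*=\|\Phi_x(1+N_{\Lambda_x})^{-1}\|$ and the splitting
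\begin{equation}\label{eq:split}
\Phi_x=e_x+D_x+R_x,\qquad e_x=\bra\Omega\Phi_x\ket\Omega,\quad D_x=Q(\Phi_x-e_x)Q,\quad R_x=P\Phi_xQ+Q\Phi_xP .
\end{equation}

\begin{lemma}\label{lem:normal}
Let $m\ge3$. For all but finitely many $\Delta$, there are a range $r$ and an invertible $U$ such that $U^{-1}HU=H_0+\sum_x\Phi_x$ and, for $0\le J\le1$ and $0\le\Gamma\le\Gamma_0$,
\begin{equation}\label{eq:normal}
\|D_x\|_*\le CJ,\qquad\|\im D_x\|_*\le CJ\Gamma,\qquad\|R_x\|\le CJ^m .
\end{equation}
The $\Phi_x$ are entire in $J$ and real-analytic in $\Gamma$, uniformly in $x$ and $\Lambda$, and they are hermitian at $\Gamma=0$ for real $J$. The operator $U$ is a product of $n_0$ layers of gates $e^{J^jS}$, $j\ge1$, with disjoint supports in each layer. Each generator has bounded range and norm and satisfies $\bra\Omega S\ket\Omega=0$ and $\|S+S^\dagger\|\le C\Gamma$. The numbers $r$ and $n_0$ depend only on $m$ and $d$.
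\end{lemma}

\begin{proof}
For a finite set $X$, let $H_X$ be the part of $H_0$ on $X$, restricted to the states with $N_X=|X|$ that are orthogonal to $\Omega_X$. This matrix does not change when $X$ is translated. The chemical potential in Eq.~(\ref{eq:site}) sums to zero on these states, so $H_X$ is invertible for $\Gamma>0$. Thus $\det H_X$ is a nonzero polynomial in $z=\Delta-i\Gamma$. Only finitely many shapes $X$ occur below, and we exclude the real zeros of their polynomials from the values of $\Delta$. Then $H_X^{-1}$ is real-analytic on the closed interval $0\le\Gamma\le\Gamma_0$.

We argue by induction on $j$. Suppose that the Hamiltonian is $H_0+\sum_x\Phi_x$ with some finite range. Suppose also that the $\Phi_x$ are analytic in the norm $\|\cdot\|_*$, vanish at $J=0$, are hermitian at $\Gamma=0$, and satisfy
\[
R_x=J^j\big(\ket{u_x}\bra{\Omega_{\Lambda_x}}+\ket{\Omega_{\Lambda_x}}\bra{u_x'}\big)+O(J^{j+1}).
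\]
For $j=1$ this holds once each bond is assigned to one of its ends. Define
\[
S_x=-H_{\Lambda_x}^{-1}\ket{u_x}\bra{\Omega_{\Lambda_x}}+\ket{\Omega_{\Lambda_x}}\bra{u_x'}H_{\Lambda_x}^{-1}.
\]
Then $J^j[H_0,S_x]=-R_x+O(J^{j+1})$, and $S_x$ is anti-hermitian at $\Gamma=0$.

Let $U_j$ be the product of the gates $e^{J^jS_x}$, grouped into layers according to $x$ modulo $2r+1$, with $r$ the current range. Let $U_{>x}$ be the product of the gates standing to the right of gate $x$. A telescoping sum gives $U_j^{-1}(H_0+\sum_x\Phi_x)U_j=H_0+\sum_x\Phi_x'$, where
\[
\Phi'_x=U_j^{-1}\Phi_xU_j+U_{>x}^{-1}\big(e^{-J^jS_x}H_0\,e^{J^jS_x}-H_0\big)U_{>x}.
\]
The bracket is bounded, since $S_x$ acts only in the sector $N_{\Lambda_x}=|\Lambda_x|$. In both terms all but a bounded number of gates cancel. Hence $\Phi_x'$ has a finite range and inherits the other properties of $\Phi_x$. Moreover $\Phi_x'=e_x+D_x+O(J^{j+1})$. Since $D_x$ and $D_x^\dagger$ annihilate the Mott state of the enlarged support, the new $R_x$ is $O(J^{j+1})$.

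We take $U=U_1\cdots U_{m-1}$. Up to translations only finitely many different $\Phi_x$ and $S_x$ occur, because the layers are periodic and a translation changes the tilt by a multiple of the conserved particle number. All bounds are therefore uniform. Finally, $\im D_x$ vanishes both at $J=0$ and at $\Gamma=0$, so Taylor's theorem gives Eq.~(\ref{eq:normal}).
\end{proof}

We now fix the parameters for the rest of the proof:
\begin{equation}\label{eq:parameters}
p=k+3^d(2k+5),\quad m=5^dp+(d+1)k+1,\quad
\mu=\frac{\lambda}{2\cdot3^d},\quad\tau=\frac p\mu\ln\frac1J,\quad\zeta=J^{2k+4}.
\end{equation}
Note that $m$ depends only on $k$ and $d$. The threshold $J_0$ is chosen last.

Let $\mathcal G=\bigotimes_xe^{\kappa Q_x}g_x$ with $\kappa=(n_0+1)\lambda+\ln\|g^{-1}\|=O(\lambda)$. The factor $e^{\kappa Q_x}$ commutes with $h_x$ and will be needed only in Sec.~\ref{ssec:structure}. We define
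\begin{equation}\label{eq:Htilde}
\tilde H=\mathcal GU^{-1}\big[H+i\lambda(N-L)\big]U\mathcal G^{-1}-\sum_xe_x=\sum_x\big(\tilde h_x+\tilde D_x+\tilde R_x\big),
\end{equation}
where $\tilde h_x$ is the on-site part, including the tilt and the chemical potential. At $N=L$ this operator is similar to $H-\sum_xe_x$. Since $\mathcal G$ commutes with every $P_X$, we have $\tilde h_x=Q_x\tilde h_xQ_x$ and $\tilde D_x=Q\tilde D_xQ$. The two lemmas give
\begin{equation}\label{eq:bounds}
\im\tilde h_x\le-\lambda\nu_x,\qquad\|\tilde D_x\|_*\le CJ,\qquad\|\im\tilde D_x\|_*\le CJ\lambda,\qquad\|\tilde R_x\|\le CJ^m .
\end{equation}

\subsection{Evolution over one time step}
\label{ssec:step}

The terms $\tilde D_x$ can be much larger than $\lambda$, so we cannot expand in them. However, they are nearly hermitian and act only near existing defects.

Tile $\mathbb Z^d$ by cubes of side $\ell=\lceil\tau\rceil$, and call their nonempty intersections with $\Lambda$ \emph{blocks}. Two blocks are adjacent if their cubes coincide or touch, possibly at a corner. For small $J$ we have $\ell\ge r$.

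\begin{lemma}\label{lem:step}
If Eq.~(\ref{eq:regime}) holds with $J_0$ small enough, then
\begin{equation}\label{eq:T}
T\equiv e^{-i\tau\tilde H}=\sum_AT_A\otimes P_{\Lambda\setminus A},\qquad\|T_A\|\le\zeta^{|A|}.
\end{equation}
Here $A$ runs over sets of blocks and $|A|$ is their number. The operator $T_A$ acts on the sites of $A$ and is the tensor product of the $T_{A'}$ over the connected components $A'$ of $A$.
\end{lemma}

\begin{proof}
For a block $B$ put $V_B=\sum_{x\in B}(\tilde D_x+\tilde R_x)$, and let $\tilde H(s)=\sum_x\tilde h_x+\sum_Bs_BV_B$. The fundamental theorem of calculus in each variable gives
\begin{equation}\label{eq:interpolation}
T=\sum_I\int_{[0,1]^I}ds\;\partial_I\,e^{-i\tau\tilde H(s)},\qquad\partial_I=\prod_{B\in I}\frac{\partial}{\partial s_B},
\end{equation}
where $s_B=0$ for $B\notin I$. We claim that
\begin{equation}\label{eq:derivative}
\big\|\partial_I\,e^{-i\tau\tilde H(s)}\big\|\le\eta^{|I|},\qquad\eta=\mu^{-1}e^{1-\mu\tau}.
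\end{equation}

To prove this, attach to each $B\in I$ an auxiliary two-level system, called a flag, with raising operator $\sigma_B^+=\ket1\bra0$. Let $\mathbf H=\tilde H(s)+\mu\sum_{B\in I}\sigma_B^+V_B$. The $\sigma_B^+$ commute and square to zero, so Taylor's formula gives
\begin{equation}\label{eq:flags}
\bra{1\cdots1}e^{-i\tau\mathbf H}\ket{0\cdots0}=\mu^{|I|}\,\partial_I\,e^{-i\tau\tilde H(s)} .
\end{equation}
Let $\delta_B$ be the smaller of $\tau$ and the distance from $B$ to the nearest defect, with $\delta_B=\tau$ if there are no defects. It is a function of the commuting projectors $Q_x$. For $0\le t\le\tau$ define $\varphi(t)=\sum_{B\in I}\varphi_B(t)$, where
\begin{equation}\label{eq:weight}
\varphi_B(t)=\begin{cases}\mu\max\{t-\delta_B,0\}&\text{if flag $B$ is }0,\\ \mu\min\{t+\delta_B,\tau\}&\text{if flag $B$ is }1.\end{cases}
\end{equation}
Then $0\le\varphi_B\le\mu\tau$. Also, $\varphi(0)=0$ when all flags are $0$, and $\varphi(\tau)=\mu\tau|I|$ when all flags are $1$. The two branches of Eq.~(\ref{eq:weight}) nearly agree when a defect is close to $B$, and only then can a term $\tilde D_x$ raise the flag.

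The vector $\xi_t=e^{\varphi(t)}e^{-it\mathbf H}\xi$ obeys, for almost every $t$,
\begin{equation}\label{eq:growth}
\frac12\frac{d}{dt}\|\xi_t\|^2=\bra{\xi_t}\dot\varphi+\im\big(e^\varphi\mathbf He^{-\varphi}\big)\ket{\xi_t}.
\end{equation}
We bound the four contributions to the right-hand side.

\emph{On-site terms.} They commute with $\varphi$ and contribute at most $-\lambda\nu$.

\emph{Time derivative.} We have $\dot\varphi_B\le\mu$, and $\dot\varphi_B=0$ unless a block adjacent to $B$ contains a defect. Hence $\dot\varphi\le3^d\mu\Nd\le\lambda\nu/2$.

\emph{The terms $\tilde D_x$.} An operator on $\Lambda_x$ can change $\delta_B$ only if $B$ lies within $\tau+r\le2\ell$ of $x$. There are at most $5^d$ such blocks. Both before and after $\tilde D_x$ acts there is a defect in $\Lambda_x$, so each $\delta_B$ changes by at most $2r$. If the flag of the block $B\ni x$ is raised at the same time, then $\delta_B\le r$ before and after, and both branches of Eq.~(\ref{eq:weight}) lie within $\mu r$ of $\mu t$. In all cases $\varphi$ changes by at most $C\mu$.

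Put $\nu'_x=\sum_{y\in\Lambda_x}\nu_y$. Since $Q(1+N_{\Lambda_x})\le C\nu_x'$, every number-conserving $O=QOQ$ on $\Lambda_x$ satisfies
\begin{equation}\label{eq:form}
|\bra{\xi'}O\ket{\xi''}|\le C\|O\|_*\,\big\|\sqrt{\nu_x'}\,\xi'\big\|\,\big\|\sqrt{\nu_x'}\,\xi''\big\| .
\end{equation}
Split $\tilde D_x$ into at most $4^{|\Lambda_x|}$ pieces according to the initial and final defect sets in $\Lambda_x$. Conjugation by $e^\varphi$ multiplies each piece by a factor $1+O(\mu)$ that depends only on the flags and on the defects outside $\Lambda_x$. We apply Eq.~(\ref{eq:form}) to $s_B\im\tilde D_x$, to the pieces of $s_B(e^\varphi\tilde D_xe^{-\varphi}-\tilde D_x)$, and to those of $\mu e^\varphi\sigma_B^+\tilde D_xe^{-\varphi}$. By Eq.~(\ref{eq:bounds}), each contributes at most $CJ\lambda\nu'_x$. The sum over $x$ is at most $CJ\lambda\nu\le\lambda\nu/2$.

\emph{The terms $\tilde R_x$.} They change $\varphi$ by at most $5^d\mu\tau$, and $e^{\mu\tau}=J^{-p}$. There are at most $\ell^d|I|$ of them, so they contribute at most $C\ell^d|I|J^{m-5^dp}$. Since $\mu\ge J^k/C$, we have $\tau\ell^d\le C[J^{-k}\ln(1/J)]^{d+1}$. By our choice of $m$, the contribution is at most $|I|/\tau$ for small $J$.

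The first three contributions add up to a nonpositive operator. Thus Eq.~(\ref{eq:growth}) gives $\|\xi_\tau\|\le e^{|I|}\|\xi_0\|$. We start with all flags in $0$, project onto all flags in $1$, and use Eq.~(\ref{eq:flags}). This proves Eq.~(\ref{eq:derivative}).

Let $\bar I$ be the set of blocks adjacent to $I$, so that $|\bar I|\le3^d|I|$. The term $I$ of Eq.~(\ref{eq:interpolation}) is an operator on $\bar I$ times the on-site evolution of every other block $B$. That evolution is $P_B$ plus a remainder of norm at most $e^{-\lambda\tau}\le\eta$. Expand the product, and let $A$ consist of $\bar I$ and the blocks that carry a remainder. Define $T_A$ as the sum of these terms over all $I$ with $\bar I\subset A$. This sum factorizes over the components of $A$, and
\[
\|T_A\|\le\sum_{I:\,\bar I\subset A}\eta^{|I|+|A|-|\bar I|}\le\big(2\eta^{1/3^d}\big)^{|A|}.
\]
Since $\eta\le CJ^{p-k}$, we have $2\eta^{1/3^d}\le CJ^{2k+5}\le\zeta$.
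\end{proof}

\subsection{The spectral gap}
\label{ssec:gap}

Insert Eq.~(\ref{eq:T}) into $T^n$, where $n$ now counts time steps. Each term is labeled by a set of \emph{cells} $(B,j)$, with $1\le j\le n$. Two cells are adjacent if their blocks are adjacent and their times differ by at most one. Each cell is then adjacent to at most $q=3^{d+1}$ cells.

Unoccupied cells carry the rank-one projector $P_B$. Hence each term of $Z_n=\bra\Omega T^n\ket\Omega$ factorizes over the connected components $\gamma$ of its set of cells. The weight of $\gamma$ is invariant under time shifts and has modulus at most $\zeta^{|\gamma|}$.

We use the theorem of Koteck\'y and Preiss \cite{kp} in the following form. Let $Z(\mathcal C)$ be the sum of the products of weights over all families of mutually non-adjacent connected subsets of a set of cells $\mathcal C$. If $\zeta$ is below a constant depending only on $d$, then
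\begin{equation}\label{eq:kp}
Z(\mathcal C)=\exp\sum_{X\subset\mathcal C}\Theta(X),\qquad
\sum_{X\ni c}|\Theta(X)|\,\zeta^{-|X|/2}\le1\quad\text{for every cell }c .
\end{equation}
Here $X$ runs over connected sets, and $\Theta(X)$ depends only on the weights of subsets of $X$.

Let $\sum'$ denote the sum over all $X$ whose earliest time is $1$, and let $t_X$ be the number of time steps that $X$ spans. Then $\ln Z_n=\sum'\max\{n+1-t_X,0\}\,\Theta(X)$. We define $-i\tau\tilde E=\sum'\Theta(X)$ and $\beta=\sum'(1-t_X)\Theta(X)$. Equation~(\ref{eq:kp}) gives
\begin{equation}\label{eq:Zn}
|\ln Z_n+in\tau\tilde E-\beta|\le L\zeta^{n/4},\qquad|\tau\tilde E|\le L\zeta^{1/2},\qquad|\beta|\le L .
\end{equation}

To control the whole operator $T^n$, let $Y$ be the union of the components that meet time $1$ or time $n$. Let $O(Y)$ be the term of $T^n$ labeled by $Y$ alone, so $\|O(Y)\|\le\zeta^{|Y|}$. The other components give scalar weights. Summing over them yields
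\begin{equation}\label{eq:Tn}
\frac{T^n}{Z_{n-2}}=\sum_YO(Y)\exp\Big[-\sum_{X\sim Y}\Theta(X)\Big],
\end{equation}
where $X$ lies in the times $2,\dots,n-1$ and is adjacent to $Y$. The exponent has modulus at most $q|Y|$. The number of connected sets of a given size through a given cell grows at most exponentially, and there are at most $2L$ cells at times $1$ and $n$. For small $\zeta$ we therefore have
\begin{equation}\label{eq:count}
\sum_Y\big(e^{2q}\zeta^{1/2}\big)^{|Y|}\le4^L .
\end{equation}
In particular, $\|T^n\|\le4^L|Z_{n-2}|$.

Now let $n\to\infty$ at fixed $\Lambda$. By Eqs.~(\ref{eq:kp}) and (\ref{eq:count}), dropping all $Y$ and $X$ with at least $n/4$ cells changes Eq.~(\ref{eq:Tn}) by $O(\zeta^{n/8})$. Each remaining $Y$ consists of an initial part $Y_-$ and a final part $Y_+$, separated by empty time steps. Thus $O(Y)=\ket{u_+(Y_+)}\bra{u_-(Y_-)}$, and no remaining $X$ is adjacent to both parts. The summand therefore factorizes. Removing the size restrictions in the two factors separately costs another $O(\zeta^{n/8})$ and leaves an expression independent of $n$. Together with Eq.~(\ref{eq:Zn}), this shows that
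\begin{equation}\label{eq:limit}
e^{in\tau\tilde E}\,T^n=\tilde\Pi+O(\zeta^{n/8})
\end{equation}
in operator norm, where $\tilde\Pi$ has rank at most one and $\bra\Omega\tilde\Pi\ket\Omega=e^\beta\neq0$.

As a limit of powers, $\tilde\Pi$ is a projector. It commutes with $\tilde H$ and $N$, so it belongs to the sector $N=L$. By Eq.~(\ref{eq:limit}), $e^{-i\tau\tilde E}$ is a simple eigenvalue of $T$, and all other eigenvalues have modulus at most $\zeta^{1/8}|e^{-i\tau\tilde E}|$. Therefore $H$ has a simple eigenvalue $E$ with
\begin{equation}\label{eq:imE}
\im E=\sum_x\im e_x+\im\tilde E,
\end{equation}
and its gap is at least
\[
\frac{\ln(1/\zeta)}{8\tau}=\frac{(2k+4)\,\mu}{8p}\ge\frac{\lambda}{24\cdot9^d}.
\]
This proves Theorem~\ref{thm:gap}(a) with $c=c_0/(24\cdot9^d)$.

\subsection{Structure of the asymptotic state}
\label{ssec:structure}

Let $\tilde\Psi=\mathcal GU^{-1}\Psi$, which spans the range of $\tilde\Pi$. The quantity $\|T^n\Omega\|^2$ has an expansion (\ref{eq:kp}) on $2n$ time steps. Dividing by $|Z_n|^2$ leaves only the sets $X$ that cross the middle. Letting $n\to\infty$ and using $\zeta^{1/2}\le\Gamma J^2$, we get
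\begin{equation}\label{eq:ratio}
\|\tilde\Psi\|^2\le e^{C\lambda J^2L}\,|\braket{\Omega|\tilde\Psi}|^2 .
\end{equation}

To return to $\Psi$, consider one gate $u=e^{\pm J^jS}$ of $U^{\pm1}$. In this paragraph $\Nd$, $P$ and $Q$ refer to its support. For $|\kappa'|\le(n_0+1)\lambda$, write $u'=e^{\kappa'\Nd}ue^{-\kappa'\Nd}=e^{J^jS'}$. By Lemma~\ref{lem:normal}, the operator $\Sigma=S'+S'^\dagger$ satisfies $\|\Sigma\|\le C\lambda$ and $P\Sigma P=0$. It follows that $J^j\Sigma\le\lambda Q+C\lambda J^2$, and hence
\[
u'^\dagger u'=1+J^j\int_0^1e^{sJ^jS'^\dagger}\,\Sigma\,e^{sJ^jS'}ds\le1+\lambda Q+C\lambda J^2\le(1+C\lambda J^2)\,e^{2\lambda\Nd}.
\]
Thus $\|e^{\kappa'\Nd}ue^{-(\kappa'+\lambda)\Nd}\|\le1+C\lambda J^2$.

We apply this to all gates, raising $\kappa'$ by $\lambda$ from each layer to the next. On the whole lattice this gives
\[
\big\|e^{\lambda\Nd}Ue^{-(n_0+1)\lambda\Nd}\big\|\le e^{C\lambda J^2L},\qquad
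\big\|e^{-n_0\lambda\Nd}U^{-1}\big\|\le e^{C\lambda J^2L}.
\]
Our choice of $\kappa$ ensures $\|e^{(n_0+1)\lambda\Nd}\mathcal G^{-1}\|\le1$. The first bound therefore gives $\|e^{\lambda\Nd}\Psi\|\le e^{C\lambda J^2L}\|\tilde\Psi\|$. The second gives
\[
|\braket{\Omega|\tilde\Psi}|=|\bra\Omega e^{-n_0\lambda\Nd}U^{-1}\ket\Psi|\le e^{C\lambda J^2L}.
\]
With Eq.~(\ref{eq:ratio}) we obtain $\bra\Psi e^{2\lambda\Nd}\ket\Psi\le e^{C\lambda J^2L}$. Jensen's inequality now proves Theorem~\ref{thm:gap}(b).

For part (c) we use $\im E=-\Gamma L(1+M_\infty)/2$ and Eq.~(\ref{eq:imE}). By Eq.~(\ref{eq:Zn}), $|\im\tilde E|\le L\Gamma J^3$. Each $\im e_x$ vanishes at $\Gamma=0$, so it differs from its second-order Taylor polynomial in $J$ by $O(\Gamma J^3)$, uniformly in $x$ and $\Lambda$.

It remains to identify the sum of these polynomials, which we can do at fixed $\Lambda$ and $\Gamma$ as $J\to0$. The number $\sum_xe_x$ is the eigenvalue of $U^{-1}HU-\sum_xR_x$ on $\Omega$. Up to $O(J^m)$ it therefore agrees with the perturbation series of the simple eigenvalue $0$ of $H_0$:
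\[
\sum_xe_x=-\frac{J_a^2}{2}\sum_{(x,y)}\bra0h_2\big(F\cdot(x-y)\big)^{-1}\ket0+O(J^3).
\]
For $\chi=h_2(f)^{-1}\ket0$, Cramer's rule gives
\[
\chi_1=-\frac{\sqrt8\,G_a(W_b+2z+f)}{\det h_2(f)},\qquad\chi_2=\frac{8G_aG_b}{\det h_2(f)}.
\]
Since $\braket{0|\chi}=\bra\chi h_2^\dagger\ket\chi$, we have
\begin{equation}\label{eq:imchi}
\im\bra0h_2(f)^{-1}\ket0=\Gamma\big(|\chi_1|^2+2|\chi_2|^2\big)=\Gamma\,w(f).
\end{equation}
This gives Eq.~(\ref{eq:Minf}) and completes the proof of Theorem~\ref{thm:gap}.

\subsection{Overlap with the initial states}

We turn to Theorem~\ref{thm:dyn}. Let $J$ vary in the complex domain
\[
\mathcal O=\{J:\ |J|<2J_*,\ |\im J|<\Gamma J_*\}.
\]
By the analyticity in Lemma~\ref{lem:normal}, the bounds (\ref{eq:bounds}) hold throughout $\mathcal O$ with $J_*$ in place of $J$ on their right-hand sides. Sections~\ref{ssec:step} and \ref{ssec:gap} depend on $J$ only through these bounds. They therefore apply on all of $\mathcal O$, with $\tau$ and $\zeta$ defined by $J_*$, after decreasing $J_0$ if necessary. From here on, constants may depend on $\Gamma$.

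The eigenvalue of $H$ with the largest imaginary part is thus unique and simple on $\mathcal O$, and its spectral projector $\Pi(J)$ is analytic there. The norms of $U^{\pm1}$ and $\mathcal G^{\pm1}$ are at most $e^{CL}$. Equations~(\ref{eq:Zn})--(\ref{eq:count}) then give $\|\Pi(J)\|\le e^{CL}$. For real $J$ they also give $\|e^{-iHt}\|\le e^{CL+t\im E}$. For the part of $t$ not covered by $n\ge2$ full steps, we use here that $e^{-iHt}$ is a contraction and that $\im E\ge-\Gamma L$.

Let $\mathcal F(J)=\bra\Omega\Pi(J)\ket{\psi_0}$. Since $\Pi\psi_t=e^{-iEt}\Pi\psi_0$, we obtain
\begin{equation}\label{eq:twosided}
e^{-CL}|\mathcal F(J)|\le e^{-t\im E}\|\psi_t\|\le e^{CL}\qquad(0\le J\le J_*).
\end{equation}

We next show that, as $J\to0$ at fixed $L$,
\begin{equation}\label{eq:leading}
\mathcal F(J)=(\omega_jJ^j)^{L/2}\,[1+O(J)],
\end{equation}
with $j=0,1,2$ in cases (i), (ii), (iii), and with $\omega_j\ne0$ independent of $L$. Case (i) is immediate, with $\omega_0=1$.

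For the other cases, give each bond its own hopping variable and expand the resolvent in the contour integral for $\Pi$. Each term is a product of hops and resolvents of $H_0$, and the latter preserve every $n_x$. In case (ii), one particle must cross each bond $(1,2),(3,4),\dots$. In case (iii), no net particle number crosses any bond, so every bond is used an even number of times. Also, every site must belong to a used bond, because a lone particle cannot change band. In both cases the only monomial of lowest degree uses each of the bonds $(1,2),(3,4),\dots$ exactly $j$ times.

Its coefficient can be computed with all other bonds set to zero. Then $\Pi$ is a tensor product over $L/2$ identical dimers, and perturbation theory on one dimer gives
\[
\omega_1=\frac{v_a}{\sqrt2}\bra0h_2(-F)^{-1}\ket0,\qquad
\omega_2=\frac{2v_av_bG_aG_b}{z}\left[\frac1{\det h_2(F)}+\frac1{\det h_2(-F)}\right].
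\]
Equation~(\ref{eq:imchi}) shows that $\omega_1\ne0$. The sum $\det h_2(F)+\det h_2(-F)$ is a quadratic polynomial in $z$ with leading coefficient $4W_a$. Hence $\omega_2$ vanishes for at most two values of $\Gamma$. This proves Eq.~(\ref{eq:leading}).

The analytic function $\mathcal F$ thus has finitely many zeros in $[0,J_*]$. Away from them $\Pi\psi_0\neq0$, and part (a) follows from the gap.

For part (b), consider
\[
\mathcal V(J)=C_2-\frac1L\ln\left|\frac{\mathcal F(J)}{(\omega_jJ^j)^{L/2}}\right| .
\]
This function is superharmonic on $\mathcal O$, and $\mathcal V(0)=C_2$. It is nonnegative for a suitable $C_2$ independent of $L$. Outside a fixed disc around $0$ this follows from $|\mathcal F|\le e^{CL}$, and inside the disc from the maximum principle.

By the Riesz decomposition theorem \cite{ransford}, $\mathcal V$ is a nonnegative harmonic function plus the integral of the Green function $G_{\mathcal O}(J,y)$ against a positive measure in $y$. Harnack's inequality bounds the harmonic part on $[0,J_*]$ by a constant times its value at $0$. Moreover,
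\[
\int_0^{J_*}G_{\mathcal O}(J,y)\,dJ\le C\,G_{\mathcal O}(0,y)\qquad\text{for all }y\in\mathcal O .
\]
Indeed, for $y$ in a compact neighborhood of the segment the left side is bounded and $G_{\mathcal O}(0,y)$ is bounded below. For the remaining $y$, Harnack's inequality applies. It follows that $\int_0^{J_*}\mathcal V\,dJ\le C\,\mathcal V(0)$.

Since $\ln J$ is integrable at $0$, we conclude that $L^{-1}\int_0^{J_*}\big|\ln|\mathcal F|\big|\,dJ\le C$. Inserting Eq.~(\ref{eq:twosided}) into Eq.~(\ref{eq:average}) and integrating over $J$ gives Eq.~(\ref{eq:uniform}). This proves Theorem~\ref{thm:dyn}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the selection of Mott states by band-dependent loss, seen on two and four sites in Ref.~\cite{munoz}, persists on lattices of any size and dimension. The longest-lived state is unique, and its gap obeys a size-independent bound that contains the Zeno crossover. The dissipation may be as weak as any fixed power of the hopping. We also obtained the residual population of the lossy band. For even chains and most hopping values, we showed that the time-averaged inversion settles in a size-independent time, including during the transfer to the upper-band Mott state.

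The results concern the evolution conditioned on no loss, whose probability decreases exponentially with time and size. We have not estimated $J_0$, so the theorems do not certify any particular experimental parameters. It remains open whether a gapless phase exists at still weaker dissipation, and what replaces the Bell-like state on large lattices.

\begin{thebibliography}{99}
\bibitem{jaksch} D. Jaksch, C. Bruder, J. I. Cirac, C. W. Gardiner, and P. Zoller, Phys. Rev. Lett. \textbf{81}, 3108 (1998).
\bibitem{bloch} I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. \textbf{80}, 885 (2008).
\bibitem{misra} B. Misra and E. C. G. Sudarshan, J. Math. Phys. \textbf{18}, 756 (1977).
\bibitem{syassen} N. Syassen \emph{et al.}, Science \textbf{320}, 1329 (2008).
\bibitem{aguilera} M. Bosch Aguilera, A. Ghermaoui, R. Vatr\'e, R. Bouganne, J. Beugnon, and F. Gerbier, arXiv:2207.02080.
\bibitem{parra13} C. A. Parra-Murillo, J. Madro\~nero, and S. Wimberger, Phys. Rev. A \textbf{88}, 032119 (2013).
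\bibitem{parra16} C. A. Parra-Murillo, M. H. Mu\~noz-Arias, J. Madro\~nero, and S. Wimberger, arXiv:1611.06369.
\bibitem{munoz} M. H. Mu\~noz-Arias, C. A. Parra-Murillo, J. Madro\~nero, and S. Wimberger, arXiv:1706.09567.
\bibitem{gullans} S. Gopalakrishnan and M. J. Gullans, Phys. Rev. Lett. \textbf{126}, 170503 (2021).
\bibitem{wang} Y.-C. Wang, E. Altman, and S. J. Garratt, arXiv:2512.02934.
\bibitem{kennedy} T. Kennedy and H. Tasaki, Commun. Math. Phys. \textbf{147}, 431 (1992).
\bibitem{yarotsky} D. A. Yarotsky, Commun. Math. Phys. \textbf{261}, 799 (2006); arXiv:math-ph/0412040.
\bibitem{delvecchio} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, and S. Rossi, J. Funct. Anal. \textbf{279}, 108703 (2020).
\bibitem{crawford} N. Crawford, W. De Roeck, and M. Sch\"utz, arXiv:1506.00530.
\bibitem{bertini} L. Bertini, A. De Sole, G. Posta, and C. Presilla, arXiv:2402.15488.
\bibitem{montana} J. A. Monta\~n\`a-L\'opez, B. Roos, S. Stengele, \'A. Capel, and R. Trivedi, arXiv:2609.36016.
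\bibitem{villani} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202}, no. 950 (2009).
\bibitem{datta} N. Datta, R. Fern\'andez, J. Fr\"ohlich, and L. Rey-Bellet, Helv. Phys. Acta \textbf{69}, 752 (1996).
\bibitem{bravyi} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
\bibitem{yin} C. Yin and A. Lucas, Phys. Rev. Lett. \textbf{131}, 050402 (2023).
\bibitem{surace} C. Yin, F. M. Surace, and A. Lucas, arXiv:2408.05261.
\bibitem{combes} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{kp} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{ransford} T. Ransford, \emph{Potential Theory in the Complex Plane} (Cambridge University Press, Cambridge, 1995).
\end{thebibliography}

\end{document}
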